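\documentclass[12pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\xS}{\mathbf{xS}}
\newcommand{\zz}{\mathbf{z}}

\begin{document}

\title[The Laurent phenomenon for Heronian friezes]{A short proof of the Laurent phenomenon\\ for Heronian friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52C25, Secondary 13F60, 51K99}
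\keywords{Heronian frieze, Laurent phenomenon, glide symmetry, triangulation, distance geometry.}

\begin{abstract}
Fomin and Setiabrata showed that the squared distances and signed areas determined by the vertices of a plane polygon are Laurent polynomials in those attached to any one triangulation. We prove this \emph{Laurent phenomenon}, together with its refinement describing the denominators, by cutting the polygon along a diagonal and factoring a product of complex numbers. The argument treats all triangulations and both kinds of measurements at once. We also give a short proof of the \emph{glide symmetry} of generic Heronian friezes.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{frieze patterns} of Coxeter and Conway \cite{coxeter,conway-coxeter} have two properties that their local rule does not make apparent. They repeat under a glide reflection, and their entries are Laurent polynomials in the initial data. The second property is now understood as part of the theory of cluster algebras~\cite{ca1}; see the survey~\cite{morier-genoud}. S.~Fomin and L.~Setiabrata~\cite{FS} discovered that both properties persist for \emph{Heronian friezes}, whose entries are modeled on squared distances and signed areas in the Euclidean plane. K.~Waddle~\cite{waddle} has since obtained spherical counterparts of these results, and A.~\v{S}neperger \cite{sneperger1,sneperger2} has found further relations among the entries of a Heronian frieze.

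Two proofs of the Laurent phenomenon are given in~\cite{FS}, and we are not aware of others in the planar case. The first proof flips and trims the triangulation. It runs separate inductions for distances and for areas, and the latter splits into several cases, one of them an exceptional hexagon. The second proof gives more precise denominators. It uses a combinatorial case analysis to reduce to \emph{thin} triangulations, those without a triangle made of three diagonals, and then expands each measurement along the resulting strip of triangles.

In this note we obtain the more precise result by a single induction, which needs neither flips nor thin triangulations. View the vectors joining the vertices of a polygon as complex numbers, and consider \emph{all} products $\bar uv$ of such vectors. If a diagonal~$w$ cuts the polygon in two, with $u$ in one half and $v$ in the other, then
\begin{equation}
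\label{eq:key}
|w|^2\cdot\bar uv=(\bar uw)(\bar wv).
\end{equation}
Each factor on the right belongs to a smaller polygon, and the price of the cut is one division by~$|w|^2$. This also explains why areas never appear in the denominators, a point raised in the introduction to~\cite{FS}.

\medskip

The note is organized as follows. Section~\ref{sec:polygons} sets up the notation and proves two elementary facts about polygons. In Section~\ref{sec:friezes}, we establish the glide symmetry (Theorem~\ref{thm:glide}). Here we keep the strategy of~\cite{FS}, which compares a frieze to the frieze of a polygon, but we propagate in one direction only. As a result, we need neither to invert the recurrence nor to show that the polygon is unique. Section~\ref{sec:laurent} contains the proof of the Laurent phenomenon (Theorem~\ref{thm:laurent}). That proof uses only Definitions \ref{def:measurements}--\ref{def:triangulation} and Remark~\ref{rem:real}, and can be read immediately after them. The Cayley-Menger friezes of~\cite{FS} are not discussed.

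The definitions and theorems below come from~\cite{FS}, whose statements we cite by their numbers in the arXiv version. None of those statements is assumed in our proofs. The identity~\eqref{eq:key} is not new either. It is a complex form of the classical relations among the invariants of $\operatorname{SO}(2)$, cf.\ \cite[Section~II.17]{weyl}, and a telescoping version of it is applied to thin triangulations in the proof of \cite[Proposition~4.18]{FS}. That computation is the closest precursor of our argument. What we add is the inductive statement of Lemma~\ref{lem:cut}, which is bilinear in $u$ and~$v$ and therefore does not depend on the shape of the triangulation.

\section{Polygons, triangulations, and diamonds}
\label{sec:polygons}

We work in the plane $\CC^2$, equipped with the bilinear forms
\[
\langle u,v\rangle=u_1v_1+u_2v_2,\qquad [u,v]=u_1v_2-u_2v_1 .
\]

\begin{defn}
\label{def:measurements}
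An \emph{$n$-gon} is an arbitrary tuple $P=(A_1,\dots,A_n)$ of points of~$\CC^2$. Its \emph{measurements} are the squared distances and (quadrupled) signed areas
\[
x_{ij}=\langle A_j-A_i,\,A_j-A_i\rangle,\qquad S_{ijk}=2\,[A_j-A_i,\,A_k-A_i].
\]
Thus $x_{ij}$ is symmetric in its indices, while $S_{ijk}$ is alternating.
\end{defn}

\begin{defn}
\label{def:triangulation}
A \emph{triangulation} $G$ of the $n$-cycle is the graph formed by the sides of a convex $n$-gon with vertices labeled $1,\dots,n$ and by $n-3$ of its diagonals, no two of which cross. The \emph{initial data} $\xS_G(P)$ consist of the measurements $x_{ij}$ for the edges of~$G$ and $S_{ijk}$ for the triangles of~$G$. For an edge $\delta=\{i,j\}$, we write $x_\delta=x_{ij}$.

Each diagonal $\delta$ of $G$ cuts it into two \emph{halves}. These are triangulations of shorter cycles, and $\delta$ is a side of both. We say that $\delta$ \emph{crosses} a set $I$ of vertices if neither half contains~$I$. For $I=\{i,j\}$ this is the usual notion. For $I=\{i,j,k\}$ it means that $\delta$ crosses at least one of $\{i,j\}$, $\{i,k\}$, $\{j,k\}$.
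\end{defn}

\begin{rem}
\label{rem:real}
Measurements are polynomials in the coordinates of the vertices. Hence a polynomial identity among them holds for all polygons as soon as it holds for \emph{real} polygons, those with vertices in~$\RR^2$. When dealing with real polygons, we identify $\RR^2$ with $\CC=\RR+\ii\RR$, so that $\bar uv=\langle u,v\rangle+\ii\,[u,v]$. The law of cosines then gives
\begin{equation}
\label{eq:triangle}
2\,\overline{(A_j-A_i)}\,(A_k-A_i)=(x_{ij}+x_{ik}-x_{jk})+\ii\,S_{ijk}.
\end{equation}
\end{rem}

The rest of this section is needed only for the statements about friezes. Taking squared absolute values in~\eqref{eq:triangle}, we get \emph{Heron's equation}
\begin{equation}
\label{eq:heron}
S_{ijk}^2=H(x_{ij},x_{ik},x_{jk}),
\end{equation}
where $H(a,b,c)=4ab-(a+b-c)^2$. The polynomial $H$ is symmetric, and
\begin{equation}
\label{eq:H0}
H(0,b,c)=-(b-c)^2 .
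\end{equation}

\begin{lem}[{cf.\ \cite[Corollary~2.9]{FS}}]
\label{lem:realize}
Let $G$ be a triangulation of the $n$-cycle, $n\ge4$. Assign complex numbers $x_{ij}$ to its edges and $S_{ijk}$ to its oriented triangles so that \eqref{eq:heron} holds for every triangle, and $x_\delta\ne0$ for every diagonal~$\delta$. Then these numbers are the initial data $\xS_G(P)$ of some $n$-gon~$P$.
\end{lem}

\begin{proof}
Place the ends of one diagonal $\delta$ at $(0,0)$ and $(\sqrt{x_\delta},0)$. Now add the triangles of $G$ one at a time, each along a diagonal $\{i,j\}$ that has already been placed. Each triangle brings one new vertex~$k$. Put $u=A_j-A_i$, $u^\perp=(-u_2,u_1)$, and $T=x_{ij}+x_{ik}-x_{jk}$, and define
\[
A_k=A_i+v,\qquad v=\frac{T\,u+S_{ijk}\,u^\perp}{2x_{ij}} .
\]
Then $2[u,v]=S_{ijk}$, $2\langle u,v\rangle=T$, and $\langle v,v\rangle=(T^2+S_{ijk}^2)/(4x_{ij})=x_{ik}$ by~\eqref{eq:heron}. Consequently $\langle v-u,v-u\rangle=x_{jk}$ as well.
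\end{proof}

\begin{defn}
A tuple $(a,b,c,d,e,f,p,q,r,s)\in\CC^{10}$ is a \emph{Heronian diamond} if
\begin{gather}
\label{eq:d1}
p^2=H(b,c,e),\quad q^2=H(a,d,e),\quad r^2=H(a,b,f),\quad s^2=H(c,d,f),\\
\label{eq:d2}
r+s=p+q,\\
\label{eq:d3}
4ef=(p+q)^2+(a-b+c-d)^2,\\
\label{eq:d4}
e(r-s)=p(a-d)+q(b-c).
\end{gather}
\end{defn}

\begin{prop}[{cf.\ \cite[Proposition~2.10]{FS}}]
\label{prop:diamond}
For any points $A_1,A_2,A_3,A_4$, the tuple
\[
(a,b,c,d,e,f,p,q,r,s)=(x_{14},x_{12},x_{23},x_{34},x_{13},x_{24},S_{123},S_{134},S_{124},S_{234})
\]
is a Heronian diamond.
\end{prop}

\begin{proof}
Equations~\eqref{eq:d1} are cases of~\eqref{eq:heron}. For the others, take the points to be real, and let $u,w,v$ be the vectors from $A_1$ to $A_2,A_3,A_4$, respectively. Expanding $s=2[w-u,v-u]$ gives~\eqref{eq:d2}. By~\eqref{eq:triangle},
\[
2\bar uw=(e+b-c)+\ii p,\qquad 2\bar wv=(e+a-d)+\ii q .
\]
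Thus $2\bar w(v-u)=(a-b+c-d)+\ii(p+q)$, and squared absolute values give~\eqref{eq:d3}. The imaginary part of~\eqref{eq:key} gives $2er=p(e+a-d)+q(e+b-c)$, which is \eqref{eq:d4} in view of~\eqref{eq:d2}.
\end{proof}

\section{Heronian friezes and glide symmetry}
\label{sec:friezes}

\begin{defn}
\label{def:frieze}
A \emph{Heronian frieze} $\zz$ of order $n\ge4$ consists of complex numbers $z_{(i,j)}$, indexed by the nodes
\[
(i,j)\in(\ZZ\times\tfrac12\ZZ)\cup(\tfrac12\ZZ\times\ZZ),\qquad 0\le j-i\le n,
\]
and of complex numbers $b_i,d_i$ for $i\in\ZZ$ (the entries on the dashed lines in~\cite{FS}). They are subject to two conditions:
\begin{itemize}
\item $z_{(i,j)}=0$ whenever $j-i\in\{0,\frac12,n-\frac12,n\}$;\footnote{In \cite[Definition~3.3]{FS}, this condition is displayed for integer $i$ only, but it is used there for the entire rows; see the proof of \cite[Proposition~3.5]{FS}.}
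\item for all integers $i,j$ with $1\le j-i\le n-1$, the following is a Heronian diamond:
\end{itemize}
\[
\Diamond_{i,j}=\bigl(z_{(i,j+1)},b_i,z_{(i+1,j)},d_j,z_{(i,j)},z_{(i+1,j+1)},
z_{(i+\frac12,j)},z_{(i,j+\frac12)},z_{(i+\frac12,j+1)},z_{(i+1,j+\frac12)}\bigr).
\]
We call $\zz$ \emph{generic} if $z_{(i,j)}\ne0$ for all integers $i,j$ with $2\le j-i\le n-2$.
\end{defn}

\begin{example}
\label{ex:zP}
Given an $n$-gon $P$, read the labels of its vertices modulo~$n$, and set
\[
z_{(i,j)}=x_{ij},\quad z_{(i+\frac12,j)}=S_{i,i+1,j},\quad z_{(i,j+\frac12)}=S_{i,j,j+1},\quad b_i=d_i=x_{i,i+1}
\]
for integer $i,j$. By Proposition~\ref{prop:diamond} applied to $A_i,A_{i+1},A_j,A_{j+1}$, this is a Heronian frieze, denoted $\zz(P)$. It is \emph{periodic}: no entry changes when $n$ is added to its indices. Since $x_{ij}=x_{ji}$ and $S_{ijk}=S_{jki}$, it also has the \emph{glide symmetry}
\begin{equation}
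\label{eq:glide}
z_{(i,j)}=z_{(j,i+n)}\quad\text{for all nodes $(i,j)$.}
\end{equation}
\end{example}

\begin{defn}
\label{def:path}
A \emph{traversing path} $\pi$ starts at an integer node with $j-i=1$ and makes $n-2$ steps, each of the form $(i,j)\to(i,j+1)$ or $(i,j)\to(i-1,j)$. The \emph{entries on~$\pi$} are those at the endpoints and midpoints of the steps, along with $d_j$ for each step of the first form and $b_{i-1}$ for each step of the second form.

To these two kinds of steps we attach the triangles $\{i,j,j+1\}$ and $\{i-1,i,j\}$, taken modulo~$n$. The triangles form a triangulation $G_\pi$, whose diagonals are given by the integer nodes of $\pi$ other than its two ends. The entries of $\zz(P)$ on $\pi$ are exactly the initial data $\xS_{G_\pi}(P)$.
\end{defn}

\begin{thm}[{\cite[Theorem~3.13]{FS}}]
\label{thm:glide}
Every generic Heronian frieze $\zz$ has the form $\zz(P)$ for some $n$-gon~$P$. In particular, it has the glide symmetry~\eqref{eq:glide}.
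\end{thm}

\begin{proof}
Let $\pi_i$ be the straight traversing path from $(i,i+1)$ to $(i,i+n-1)$. We claim that the entries on $\pi_i$ determine the diamonds $\Diamond_{i,i+1},\dots,\Diamond_{i,i+n-1}$, and hence the entries on~$\pi_{i+1}$.

The path and the zero rows supply the components $a,e,q$ of all these diamonds, and the component $d$ of all but the last. In the last diamond $a=q=0$, so $d=e$ by \eqref{eq:d1} and~\eqref{eq:H0}. In the first diamond $c=p=0$, so likewise $b=e$; this gives the component $b=b_i$ shared by all of them. The components $c,p$ of each subsequent diamond are the components $f,r$ of its predecessor. It therefore suffices to recover $f,r,s$ from the other seven components. In the first diamond $c=s=0$, so $f=d$ and $r=p+q$. In the last one $a=r=0$, so $f=b$ and $s=p+q$. In all the others $e\neq0$, and we solve \eqref{eq:d2}--\eqref{eq:d4}. This proves the claim.

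Now let $k\in\ZZ$. By \eqref{eq:d1} and genericity, Lemma~\ref{lem:realize} applies to the entries of $\zz$ on~$\pi_k$. It yields an $n$-gon $P_k$ such that $\zz$ and $\zz(P_k)$ agree on~$\pi_k$. By the claim, these friezes have the same diamonds $\Diamond_{i,j}$ for all $i\ge k$. As $k$ is arbitrary and each $\zz(P_k)$ is periodic, $\zz$ is periodic. The periodic friezes $\zz$ and $\zz(P_0)$ have the same diamonds for $i\ge0$, so they coincide.
\end{proof}

\section{The Laurent phenomenon}
\label{sec:laurent}

Our main objective is the following statement, which covers both Theorem~4.1 and Theorem~4.20 of~\cite{FS}. Regarding the factors of~$2$, see Example~\ref{ex:two}.

\begin{thm}
\label{thm:laurent}
Let $G$ be a triangulation of the $n$-cycle. Let $m$ be any measurement $x_{ij}$ or $S_{ijk}$, and let $I$ be its set of indices. Then there is a polynomial $F$ with integer coefficients such that, for every $n$-gon~$P$,
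\begin{equation}
\label{eq:laurent}
m\cdot\prod_{\delta}(2x_\delta)=F(\xS_G(P)),
\end{equation}
where $\delta$ runs over the diagonals of $G$ that cross~$I$. Thus $m$ is a Laurent polynomial in the initial data, whose denominator is the product of the squared lengths of these diagonals.
\end{thm}

By Remark~\ref{rem:real}, we may restrict to real polygons. We regard the vertices $A_i$ as complex-valued functions of a real polygon, and the measurements as real-valued functions. Let
\begin{itemize}
\item $R_G$ be the ring generated over $\ZZ$ by the initial data of~$G$;
\item $\Lambda_G$ be the additive group generated by $A_j-A_i$, for all vertices $i,j$ of~$G$;
\item $\Delta_G$ be the product of $2x_\delta$ over all diagonals $\delta$ of~$G$.
\end{itemize}

\begin{lem}
\label{lem:cut}
For all $u,v\in\Lambda_G$, the function $2\Delta_G\,\bar uv$ lies in the ring $R_G+\ii R_G$.
\end{lem}

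\begin{proof}
We induct on~$n$. The expression is additive in $u$ and in $v$, so it is enough to let them run over a generating set of~$\Lambda_G$. For $n=3$ we have $\Delta_G=1$, and the claim follows from~\eqref{eq:triangle} for the generators $A_2-A_1$ and $A_3-A_1$.

For $n>3$, cut $G$ into halves $G'$ and $G''$ along any diagonal, and let $w$ be the vector joining the ends of that diagonal; see Figure~\ref{fig:cut}. The ring $R_G$ contains $R_{G'}$ and $R_{G''}$, and
\[
\Lambda_G=\Lambda_{G'}+\Lambda_{G''},\qquad w\in\Lambda_{G'}\cap\Lambda_{G''},\qquad
\Delta_G=2\,w\bar w\,\Delta_{G'}\Delta_{G''}.
\]
If $u$ and $v$ come from the same half, the induction hypothesis applies directly. If, say, $u\in\Lambda_{G'}$ and $v\in\Lambda_{G''}$, then it applies to both factors in
\[
2\Delta_G\,\bar uv=(2\Delta_{G'}\,\bar uw)\,(2\Delta_{G''}\,\bar wv). \qedhere
\]
\end{proof}

\begin{figure}[ht]
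\centering
\begin{tikzpicture}[scale=1.6,>=stealth]
\foreach \k in {1,...,8} {\coordinate (A\k) at ({247.5-45*\k}:1);}
\fill[black!10] (A7)--(A8)--(A1)--(A2)--(A3)--cycle;
\draw (A1)--(A2)--(A3)--(A4)--(A5)--(A6)--(A7)--(A8)--cycle;
\draw (A3)--(A1)--(A7) (A3)--(A5)--(A7);
\draw[very thick,->] (A7)--node[right]{$w$}(A3);
\draw[very thick,->] (A1)--node[left]{$u$}(A2);
\draw[very thick,->] (A5)--node[right]{$v$}(A6);
\node at (-1.05,-0.85) {$G'$};
\node at (1.05,0.85) {$G''$};
\end{tikzpicture}
\caption{The induction step in Lemma~\ref{lem:cut}.}
\label{fig:cut}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:laurent}]
If some diagonal does not cross~$I$, replace $G$ by the half containing~$I$. This discards some initial data, but does not change the set of diagonals that cross~$I$. Repeating this step, we may assume that the product in~\eqref{eq:laurent} is~$\Delta_G$.

By Lemma~\ref{lem:cut}, the real and imaginary parts of $2\Delta_G\,\bar uv$ lie in $R_G$ for all $u,v\in\Lambda_G$. Taking $u=A_j-A_i$ and $v=A_k-A_i$, we get
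\[
\Delta_G\,S_{ijk}=\operatorname{Im}(2\Delta_G\,\bar uv)\in R_G .
\]
Writing $A_j-A_i$ as a sum of vectors $u_\alpha$ along sides of~$G$, we get
\[
\Delta_G\,x_{ij}=\sum_\alpha\Delta_G\,|u_\alpha|^2+\sum_{\alpha<\beta}\operatorname{Re}(2\Delta_G\,\bar u_\alpha u_\beta)\in R_G. \qedhere
\]
\end{proof}

In the language of friezes, we obtain \cite[Corollaries 4.10 and~4.11]{FS}.

\begin{cor}
Let $\pi$ be a traversing path. Each entry of a generic Heronian frieze is a Laurent polynomial over $\ZZ[\frac12]$ in the entries on~$\pi$. Its denominator is a product of entries at distinct integer nodes of~$\pi$, the two ends excluded.

Moreover, any numbers placed on $\pi$ that satisfy Heron's equation for the triangles of $G_\pi$, and are nonzero at those nodes, extend to a Heronian frieze given by the same Laurent polynomials.
\end{cor}

\begin{proof}
The required frieze has the form $\zz(P)$, by Theorem~\ref{thm:glide} in the first case and by Lemma~\ref{lem:realize} in the second. Apply Theorem~\ref{thm:laurent} to~$G_\pi$.
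\end{proof}

\begin{example}
\label{ex:two}
The factors of $2$ cannot be dropped from~\eqref{eq:laurent}. Let $n=4$, let $G$ have the diagonal $\{1,3\}$, and take
\[
A_1=(0,0),\quad A_2=\bigl(\tfrac12,-\tfrac{\sqrt3}2\bigr),\quad A_3=(1,0),\quad A_4=\bigl(\tfrac12,\tfrac{\sqrt7}2\bigr).
\]
The initial data are $x_{12}=x_{23}=x_{13}=1$, $x_{14}=x_{34}=2$, $S_{123}=\sqrt3$, and $S_{134}=\sqrt7$. On the other hand, $x_{13}S_{124}=\frac12(\sqrt3+\sqrt7)$ does not lie in $\ZZ[\sqrt3,\sqrt7]$. So the assertion in \cite[Theorem~4.20]{FS} that the coefficients are integers must be understood up to a power of~$2$, as in the explicit formulas of \cite[Proposition~4.18]{FS}. Theorem~\ref{thm:laurent} shows that one factor of $2$ per crossing diagonal suffices.
\end{example}

\begin{rem}
The proof shows why the denominators involve neither sides nor areas. Areas enter only through~\eqref{eq:triangle}, as imaginary parts of numbers that are then added and multiplied. A division occurs only when the polygon is cut, and it is always a division by $2\bar ww=2x_\delta$ for a diagonal~$\delta$. Since no diagonal is cut twice, each appears at most to the first power.
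\end{rem}

\end{document}
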